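\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hodd}{\mathcal{H}_{\mathrm{odd}}}
\newcommand{\Heven}{\mathcal{H}_{\mathrm{even}}}

\title{Non-Linearly Solvable Networks of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly and Zeger built, for each $m\ge2$, a network whose smallest solution alphabet has size $m$. It has no linear solution when $m$ is composite, and it has between $\Omega(m)$ and $m^{O(\log m/\log\log m)}$ nodes. We determine how large such networks need to be. For every $m\ge2$ we construct networks that are solvable exactly over the alphabets of size at least $m$, have capacity one, and have linear capacity at most $1/2$ over every module. With no parallel edges and one message per source, $O(N)$ nodes and $O(E)$ edges suffice whenever $N\le E\le N^2$ and $\log m\le E\log(2N^2/E)$. For almost all $m$ this trade-off is optimal up to constant factors, so the optimal numbers of nodes and of edges are $\Theta(\sqrt{\log m})$ and $\Theta(\log m/\log\log m)$. If edges and messages may have multiplicities, then one fixed graph serves for every $m$, and one fixed graph realizes every possible set of solvable alphabet sizes. Allowing that graph $O(r)$ nodes brings the linear capacity down to $r^{-1+o(1)}$, and the exponent is optimal.
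\end{abstract}

\section{Introduction}\label{sec:intro}

By a \textit{network} we mean a finite directed acyclic multigraph together with finitely many \textit{messages}. Each message is generated at one node, its \textit{source}, and may be demanded by nodes called \textit{receivers}. An \textit{alphabet} is a finite set $\A$ with $|\A|\ge2$. In a \textit{$(k,n)$ code} over $\A$, the messages range independently over $\A^k$, and each edge carries an element of $\A^n$ computed from the messages and edge symbols available at its tail. The code is a \textit{solution} if every receiver can always compute its demands. A network is \textit{solvable over $\A$} if it has a $(1,1)$ solution over $\A$. Its \textit{capacity} is the supremum of $k/n$ over all solutions.

A code over a finite $R$-module is \textit{linear} if all of its encoding and decoding maps are given by matrices over $R$. We write $\lambda(\Net)$ for the supremum of $k/n$ over all linear solutions of $\Net$, over all rings $R$ and all $R$-module alphabets. Thus $\lambda(\Net)<1$ rules out both vector linear and asymptotically linear solvability over every field, ring, and module.

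A network is \textit{simple} if it has no parallel edges and no node generates more than one message. The \textit{minimum alphabet size} of a solvable network is the least $|\A|$ over which it is solvable. A network is \textit{$m$-threshold} if it is solvable over $\A$ exactly when $|\A|\ge m$.

\subsection{Previous work}

Dougherty, Freiling, and Zeger \cite{DFZ05} found a solvable network with no linear solution. Rasala Lehman and Lehman \cite{LL05} showed that the minimum alphabet size can be doubly exponential in the number of nodes and messages. Li \cite{Li22} proved that solvability is undecidable, so that the minimum alphabet size has no computable bound. These results give small networks with large minimum alphabet size, but they do not allow that size to be prescribed.

Connelly and Zeger \cite[Theorem~6.2]{CZ} prescribed it exactly. Their simple network $\Net_4(m)$ has minimum alphabet size $m$. For prime $m$ it is linearly solvable. For composite $m$ it is not, and their upper bound on its linear capacity over fields has the form $1-\Theta(1/m)$. Its number of nodes is $\Omega(m)$ and $m^{O(\log m/\log\log m)}$ \cite[Theorem~6.11]{CZ}. They asked whether non-linear examples exist for prime sizes, whether $m$-threshold networks exist, and which sets of alphabet sizes can occur. Networks of the kind used as their building blocks have recently been used to derive linear rank inequalities \cite{PS}.

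Large gaps between linear and non-linear codes have come from index coding. Lubetzky and Stav \cite{LS} obtained a factor $r^{1-\epsilon}$ against scalar linear codes, with $r$ messages. Blasiak, Kleinberg, and Lubetzky \cite{BKL} obtained a factor $r^{\epsilon}$, for some $\epsilon>0$, against vector linear codes. Bukh and Cox \cite{BC} separated the fractional Haemers bounds of different characteristics, using the set systems of Frankl and Wilson \cite{FW} and Alon \cite{Alon}.

\subsection{Our contributions}

We strengthen the theorem of Connelly and Zeger and find the optimal size of the networks in it. Logarithms have base $2$, and implied constants in the theorems are absolute.

Theorem~\ref{thm:simple} gives, for every $m\ge2$, simple $m$-threshold networks with capacity $1$ and $\lambda\le1/2$. They have $O(N)$ nodes and $O(E)$ edges, for any $N\le E\le N^2$ such that
\[
\log m\le E\log(2N^2/E).
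\]
Theorem~\ref{thm:lower} shows that this condition is necessary for almost all $m$, up to a constant factor, even if one asks only for minimum alphabet size $m$. The two ends of the trade-off are $\Theta(\sqrt{\log m})$ nodes and $\Theta(\log m/\log\log m)$ edges (Corollary~\ref{cor:size}).

The model of \cite{CZ} also permits networks that are not simple. For these, Theorem~\ref{thm:fixed} shows that a number of nodes independent of $m$ is enough. With $O(r)$ nodes it achieves $\lambda\le r^{-1+o(1)}$, whereas a solvable network with $r$ nodes always has $\lambda\ge1/r$. Theorem~\ref{thm:universal} shows that one graph, with suitable multiplicities, reproduces the solvable alphabet sizes of any network whatsoever.

The main tool is a translation of systems of identities into networks, at constant cost per subterm. The difficulty is that a function symbol may occur many times in an identity, while different nodes of a network are free to use different functions. We tie the occurrences together with a two-position switch, built from a bounded number of nodes over an arbitrary alphabet (Lemma~\ref{lem:switch}).

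Sections~\ref{sec:M0}--\ref{sec:M2} describe the components, and Sections~\ref{sec:M3} and~\ref{sec:M5} assemble them; see Table~\ref{tab}. Section~\ref{sec:open} lists what remains open. Theorems are proved where they are stated, and lemmas are proved in the Appendix.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Network} & \textbf{Main property} & \textbf{Location}\\ \hline
$\M_0(D)$ & simulates functional dependencies & Lemma~\ref{lem:M0}\\
$\M_1(\Sigma)$ & simulates identities & Lemma~\ref{lem:M1}\\
$\M_2(r)$ & solvable over every alphabet, $\lambda\le r^{-1+o(1)}$ & Lemma~\ref{lem:M2}\\
$\M_3(m,r)$ & $m$-threshold, $O(r)$ nodes & Theorem~\ref{thm:fixed}\\
$\M_4(a,r)$ & any possible set of alphabet sizes, $O(r)$ nodes & Theorem~\ref{thm:universal}\\
$\M_5(m,N,E)$ & simple, $m$-threshold, optimal size & Theorems~\ref{thm:simple}, \ref{thm:lower}\\ \hline
\end{tabular}
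\caption{The networks of this paper.}\label{tab}
\end{table}

\subsection{Preliminaries}

An edge of \textit{weight} $w$ stands for $w$ parallel edges. A message of weight $w$ stands for $w$ messages with the same source and the same receivers. Changing weights does not change the number of nodes. The symbol $\cup$ between networks denotes disjoint union. A union has a (linear) $(k,n)$ solution over $\A$ exactly when each part does.

We use two networks from \cite[Lemmas~3.2, 3.3, 4.5, and 4.6]{CZ}, namely $\Net_1(2)$ with an unused fourth message, and $\Net_2(2,1)$. A parity conflict of this kind was exploited earlier in \cite{DFZ06}.

\begin{lemma}[\cite{CZ}]\label{lem:parity}
There are networks $\Hodd$ and $\Heven$, with four messages each, such that $\Hodd$ is solvable over $\A$ if and only if $|\A|$ is odd, while $\Heven$ is solvable when $|\A|$ is a power of two and is not solvable when $|\A|$ is odd.
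\end{lemma}

An \textit{algebra} is a nonempty set with finitely many named operations, constants included. An \textit{identity} is an equation between terms that is required to hold for all values of the variables. The next lemma combines Fagin's theorem \cite{Fagin} with McKenzie's construction of identities from first-order sentences \cite{McKenzie}. We include a proof of the form that we need.

\begin{lemma}\label{lem:logic}
Let $\K$ be an isomorphism-closed class of finite algebras in a fixed signature, each with at least two elements. Suppose that membership in $\K$, given the operation tables, is in $\mathrm{NP}$. Then there is a finite set $\Sigma_\K$ of identities in a larger signature with the following property. A finite algebra with at least two elements can be expanded to a model of $\Sigma_\K$ if and only if it is isomorphic to a direct product of members of $\K$.
\end{lemma}

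\section{The network $\M_0(D)$}\label{sec:M0}

\begin{definition}
A \textit{dependency system} $D$ has finitely many \textit{variables}, each with a positive integer weight, some of which are called \textit{sources}. It also has finitely many \textit{dependencies} $X\to y$, where $X$ is a set of variables and $y$ is a variable. The \textit{length} of $X\to y$ is $|X|+1$.

A \textit{solution of size $q\ge2$} assigns to each variable $y$ of weight $w$ a set $A_y$ of size $q^w$ and a function $y:\Omega\to A_y$. Here $\Omega$ is the product of the sets assigned to the sources, and each source is its own coordinate projection. For each dependency $X\to y$, any two points of $\Omega$ that agree on $X$ must agree on $y$.
\end{definition}

The network $\M_0(D)$ has a message for each source of $D$. For every other variable $y$ it has a message $t_y$ and an edge $(u_y,v_y)$, both with the weight of $y$. Every message has its own source node. Node $u_y$ receives $t_y$ and all sources of $D$.

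Each dependency $X\to y$ with $y\notin X$ has a receiver. It receives the sources in $X$, and for every other $z\in X$ it receives $t_z$ and an edge from $v_z$. If $y$ is a source, the receiver demands $y$. Otherwise it also receives an edge from $v_y$, and it demands $t_y$.

An edge leaving a source node or a node $v_y$ has the weight of that node's single input, so we may assume that it copies the input. Masking by extra messages is a standard device; see for example \cite{CG,EEL}.

\begin{remark}\label{rem:size}
Suppose $D$ has $O(1)$ sources, $v$ variables, and $c$ dependencies of total length $\ell$. Then $\M_0(D)$ has $O(v+c)$ nodes and $O(v+\ell)$ weighted edges. If the weights are bounded, there is an equivalent simple network obeying the same bounds. To obtain it, split each source node and each edge $(u_y,v_y)$ of weight $w$ into $w$ separate copies of weight one. Every copy of $u_y$, and every receiver, is joined to all copies of its former inputs.
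\end{remark}

\subsection{Solvability conditions of $\M_0(D)$}

\begin{lemma}\label{lem:M0}
The network $\M_0(D)$ is solvable over $\A$ if and only if $D$ has a solution of size $|\A|$.
\end{lemma}

\begin{definition}
A \textit{switched system} is defined like a dependency system, except that the variables are functions on $\{0,1\}^2\times\Omega$. The two extra coordinates $\alpha$ and $\beta$ are the \textit{switches}; they are not variables. Besides ordinary dependencies, which must hold on all of $\{0,1\}^2\times\Omega$, there may be \textit{conditional dependencies} $X\to_{\gamma=i}y$, where $\gamma\in\{\alpha,\beta\}$ and $i\in\{0,1\}$. Such a dependency constrains only pairs of points that both have $\gamma=i$.
\end{definition}

Li \cite{Li21} built related devices, called tristate buffers, in a model where some messages and edges have fixed sizes such as $2$ and $3$. The next lemma needs no fixed sizes.

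\begin{lemma}\label{lem:switch}
For every switched system $D$ there is a dependency system $D^*$ such that, for each $q\ge2$, $D^*$ has a solution of size $q$ if and only if $D$ does.

The system $D^*$ is obtained by adding two sources and $O(1)$ variables and dependencies, and by replacing each conditional dependency with one variable and four dependencies. If $D$ has $O(1)$ sources, the additions and each replacement increase the total length by $O(1)$. The new weights are $W+11$ and $5(W+11)$, where $W$ is the largest weight in $D$. Nothing else in the construction depends on the weights.
\end{lemma}

\section{The network $\M_1(\Sigma)$}\label{sec:M1}

A \textit{theory} $\Sigma$ has finitely many \textit{sorts}, each with a weight, and finitely many function symbols whose arguments and values have specified sorts. It has finitely many \textit{constraints} of two kinds. An identity $\tau=\tau'$ has its usual meaning and has length two. A \textit{term dependency} $\tau_1,\dots,\tau_k\to\tau$ has length $k+1$. It requires that two assignments of the variables which give the same values to $\tau_1,\dots,\tau_k$ also give the same value to $\tau$. A \textit{model of size $q$} satisfies all constraints and has $q^w$ elements in each sort of weight $w$.

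We associate with $\Sigma$ a switched system $D(\Sigma)$. For each function symbol $f$, fix a \textit{generic term} $g_f=f(x_1,\dots,x_k)$ with distinct variables. Let $\mathcal T$ be the set of all subterms of the constraints and of the generic terms. The sources are the variables $x\in\mathcal T$ and one further source $z_s$ for each sort $s$, each with the weight of its sort.

A \textit{register} of sort $s$ is a new variable $u$, with the weight of $s$, together with the dependencies
\begin{equation}\label{eq:reg}
z_s\to_{\alpha=0}u,\qquad u\to_{\alpha=0}z_s.
\end{equation}
There is a register $u_\tau$ for each $\tau\in\mathcal T$. For each variable $x$ and each generic term $g_f=f(x_1,\dots,x_k)$ we impose
\begin{equation}\label{eq:gen}
x\to_{\alpha=1}u_x,\qquad u_x\to_{\alpha=1}x,\qquad x_1,\dots,x_k\to_{\alpha=1}u_{g_f}.
\end{equation}
For each $\tau=f(\tau_1,\dots,\tau_k)\in\mathcal T$ with $k\ge1$ we add registers $v_1,\dots,v_k,v$, of the sorts of $\tau_1,\dots,\tau_k,\tau$, and impose
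\begin{equation}\label{eq:copy}
\begin{gathered}
u_{x_j}\to_{\beta=0}v_j,\qquad u_{\tau_j}\to_{\beta=1}v_j\qquad(j=1,\dots,k),\\
u_{g_f}\to_{\beta=0}v,\qquad u_\tau\to_{\beta=1}v,\qquad v_1,\dots,v_k\to_{\alpha=1}v.
\end{gathered}
\end{equation}
Finally, an identity $\tau=\tau'$ contributes $u_\tau\to u_{\tau'}$, and a term dependency contributes $u_{\tau_1},\dots,u_{\tau_k}\to_{\alpha=1}u_\tau$. We define
\[
\M_1(\Sigma)=\M_0\bigl(D(\Sigma)^*\bigr).
\]
The position $\alpha=0$ gives all registers of a sort a common labeling. The switch $\beta$ presents two occurrences of $f$ to the same dependency.

\begin{remark}\label{rem:M1}
Suppose the signature and the number of variables are fixed, and $\Sigma$ has $c$ constraints of total length $\ell$. By Remark~\ref{rem:size} and Lemma~\ref{lem:switch}, $\M_1(\Sigma)$ has $O(|\mathcal T|+c)$ nodes and $O(|\mathcal T|+\ell)$ weighted edges. Changing the weights of the sorts changes only the weights in the network. If the weights are bounded, the network may be taken to be simple.
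\end{remark}

\subsection{Solvability conditions of $\M_1(\Sigma)$}

\begin{lemma}\label{lem:M1}
The network $\M_1(\Sigma)$ is solvable over $\A$ if and only if $\Sigma$ has a model of size $|\A|$.
\end{lemma}

\section{The network $\M_2(r)$}\label{sec:M2}

This component lowers the linear capacity without affecting solvability. It adapts the constructions of \cite{FW,Alon,LS}, and its analysis follows the product argument of \cite{BC}.

Let $r\ge4$ and $p\in\{2,3\}$. Let $h$ be the least power of $p$ with $h^{h^2-1}\ge r$, and put
\[
\rho_p=\sum_{i=0}^{h-1}\binom{h^3}{i}\le h^{3h}.
\]
Minimality gives $h^2\log h=O(\log r)$, so $\rho_p=2^{O(\sqrt{\log r\log\log r})}$. Since $\binom{h^3}{h^2-1}\ge h^{h^2-1}\ge r$, we can choose a family $\mathcal V$ of $r$ subsets of $\{1,\dots,h^3\}$, each of size $h^2-1$.

The network $\mathcal B_p$ has a message $x_U$, with its own source node, for each $U\in\mathcal V$. It has $2\rho_p$ disjoint \textit{bottleneck edges}, whose tails receive all messages. For each $U$ there is a receiver that demands $x_U$. It receives the output of every bottleneck edge, and it receives directly those $x_V$ for which $V\ne U$ and $|U\cap V|\equiv-1\pmod h$.

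Let $\M_2(r)$ be the disjoint union of $\mathcal B_2$, $\mathcal B_3$, and a single edge whose head demands a message generated at its tail. This network is simple and has $O(r)$ nodes and $O(r^2)$ edges. Because of the single edge, every solvable union containing $\M_2(r)$ has capacity $1$.

\subsection{Solvability and linear capacity of $\M_2(r)$}

\begin{lemma}\label{lem:M2}
The network $\M_2(r)$ is solvable over every alphabet, and
\[
\lambda(\M_2(r))\le \frac{2\max(\rho_2,\rho_3)^2}{r}=r^{-1+o(1)}.
\]
\end{lemma}

The exponent $-1$ cannot be improved, by the following routing bound.

\begin{lemma}\label{lem:routing}
A solvable network with at most $r$ receivers has $\lambda\ge1/r$.
\end{lemma}

\section{The networks $\M_3(m,r)$ and $\M_4(a,r)$}\label{sec:M3}

\subsection{Solvability conditions of $\M_3(m,r)$}

Let $\Sigma_m$ have a sort $A$ of weight $1$ and a sort $V$ of weight $m$. Its function symbols are
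\[
e:V\times A\to A,\qquad p:V^2\to A,\qquad h:V^2\times A^2\to V,
\]
and its identities are
\begin{equation}\label{eq:league}
h(v,v',x,x)=v,\qquad h\bigl(v,v',e(v,p(v,v')),e(v',p(v,v'))\bigr)=v'.
\end{equation}
The idea of naming a position at which two strings differ is that of Orlitsky's league problem \cite{Orlitsky}. Put $\M_3(m,r)=\M_1(\Sigma_m)\cup\M_2(r)$.

\begin{theorem}\label{thm:fixed}
For all $m\ge2$ and $r\ge4$, the network $\M_3(m,r)$:
\begin{enumerate}
\item is solvable over $\A$ if and only if $|\A|\ge m$;
\item has capacity $1$ and $\lambda\le r^{-1+o(1)}$ as $r\to\infty$, uniformly in $m$;
\item has $O(r)$ nodes and $O(m+r^2)$ edges.
\end{enumerate}
For fixed $r$, these networks differ only in their weights.
\end{theorem}

\begin{proof}
In a model of \eqref{eq:league}, the equality $e(v,\cdot)=e(v',\cdot)$ implies $v=v'$. A model of size $q$ therefore has $q^m\le q^q$, that is, $q\ge m$.

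Conversely, let $q\ge m$, and take $V$ to be a set of $q^m$ functions from $A$ to $A$. Let $e$ be evaluation, and for $v\ne v'$ let $p(v,v')$ be a point where $v$ and $v'$ differ. Let $h(v,v',x,x')$ be $v$ if $x=x'$ and $v'$ otherwise. Then \eqref{eq:league} holds.

Parts 1 and 2 now follow from Lemmas~\ref{lem:M1} and~\ref{lem:M2}. The theories $\Sigma_m$ differ only in one weight, and all weights in $\M_1(\Sigma_m)$ are at most $5(m+11)$. Remark~\ref{rem:M1} gives the remaining claims.
\end{proof}

\subsection{Solvability conditions of $\M_4(a,r)$}

List the nondeterministic Turing machines as $T_1,T_2,\dots$, so that each occurs infinitely often and $T_a$ can be found in time polynomial in $a$. Let $L_a$ be the set of integers $s\ge2$ whose unary encoding $T_a$ accepts within $s^a$ steps.

Let $\K$ consist of the algebras $(U;e_1,e_2)$ with two unary operations such that $e_j\circ e_j=e_j$ and
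\[
\bigl(|e_1(U)|,\ |e_2(U)|,\ |U|\bigr)=\bigl(s,\ s^a,\ s^{a^2}\bigr)\qquad\text{for some $a\ge1$ and $s\in L_a$.}
\]
This class is in $\mathrm{NP}$, since $a\le s^a\le|U|$. Form a theory $\Theta_a$ from $\Sigma_\K$ by adding sorts $U_1,U_2$, symbols $\iota_j:U_j\to U$ and $\pi_j:U\to U_j$, and the identities
\[
\pi_j(\iota_j(x))=x,\qquad \iota_j(\pi_j(u))=e_j(u)\qquad(j=1,2).
\]
Give $U_1,U_2,U$ the weights $1,a,a^2$, and put $\M_4(a,r)=\M_1(\Theta_a)\cup\M_2(r)$.

\begin{theorem}\label{thm:universal}
For each $r\ge4$, the networks $\M_4(a,r)$, $a\ge1$, differ only in their weights. They have $O(r)$ nodes and $\lambda\le r^{-1+o(1)}$. For a set $S\subseteq\{2,3,\dots\}$ the following are equivalent:
\begin{enumerate}
\item some network is solvable over $\A$ exactly when $|\A|\in S$;
\item $S$ is closed under multiplication and, written in unary, belongs to $\mathrm{NP}$;
\item for some $a$, the network $\M_4(a,r)$ is solvable over $\A$ exactly when $|\A|\in S$.
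\end{enumerate}
\end{theorem}

\begin{proof}
The class $\K$ does not depend on $a$, so the first claims follow from Remark~\ref{rem:M1} and Lemma~\ref{lem:M2}. Clearly 3 implies 1. Also 1 implies 2, because Cartesian products of solutions are solutions, and a code for a fixed network can be guessed and checked in time polynomial in $|\A|$.

Assume 2. Some machine accepts $S$ within $s^c$ steps for a constant $c$, and it has an index $a\ge c$. Then $S=L_a$. The identities for $\iota_j$ and $\pi_j$ can be satisfied exactly when $|U_j|=|e_j(U)|$. Hence $\Theta_a$ has a model of every size $q\in S$.

Conversely, take a model of size $q$. By Lemma~\ref{lem:logic}, $(U;e_1,e_2)$ is a product of members of $\K$, say with parameters $(s_i,a_i)$. The sizes of the images multiply, so
\[
\sum_i a_i^t\log s_i=a^t\log q\qquad(t=0,1,2).
\]
Therefore $\sum_i(a_i-a)^2\log s_i=0$. Every $a_i$ equals $a$, so every $s_i$ lies in $S$, and $q=\prod_i s_i\in S$. Lemmas~\ref{lem:M1} and~\ref{lem:M2} now give 3.
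\end{proof}

\section{The network $\M_5(m,N,E)$}\label{sec:M5}

A simple network cannot store $m$ in a weight, so we store it in the pattern of edges. For $1\le j\le\nu$, a \textit{$(\nu,j)$-table} is a zero-one matrix with rows and columns $0,\dots,\nu-1$ and exactly $j$ ones in each row. There are $\binom{\nu}{j}^{\nu}$ such tables. The \textit{index} of a table is its position in lexicographic order, counting from $1$. It is computable in time polynomial in $\nu$.

Let $\K'$ consist of the isomorphic copies of the algebras
\[
\bigl(\{0,\dots,s-1\};\ 0,\,c_1,\,c_2,\,\mathrm{succ},\,\delta,\,R\bigr)
\]
that satisfy the following conditions:
\begin{itemize}
\item the constants satisfy $1\le c_2\le c_1\le s-2$, and $\mathrm{succ}(x)=\min(x+1,s-1)$;
\item $\delta(x,y)$ is $1$ if $x=y$ and $0$ otherwise;
\item the binary operation $R$ vanishes outside $\{0,\dots,c_1-1\}^2$, and on that square it is a $(c_1,c_2)$-table of index at most $s$.
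\end{itemize}
This class is in $\mathrm{NP}$. Write $\bar t$ for the term $\mathrm{succ}^t(0)$. For $m\le\binom{\nu}{j}^\nu$, let $J_i$ be the set of positions of the ones in row $i$ of the $(\nu,j)$-table of index $m$. The theory $\Sigma(m,\nu,j)$ has one sort, of weight $1$. It consists of $\Sigma_{\K'}$ and the constraints
\begin{equation}\label{eq:table}
c_1=\bar\nu,\qquad c_2=\bar j,\qquad
\{\delta(\bar t,x):t\in J_i\}\to R(\bar i,x)\quad(i=0,\dots,\nu-1).
\end{equation}
It has $O(\nu)$ distinct subterms and $O(\nu)$ constraints, of total length $O(\nu j)$.

\subsection{Solvability conditions of $\M_5(m,N,E)$}

\begin{lemma}\label{lem:table}
If $\nu+2\le m\le\binom{\nu}{j}^\nu$, then $\Sigma(m,\nu,j)$ has a model of size $q\ge2$ if and only if $q\ge m$.
\end{lemma}

\begin{theorem}\label{thm:simple}
Let $m\ge2$ and $1\le N\le E\le N^2$ be integers with
\[
\log m\le E\log(2N^2/E).
\]
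Then there is a simple network $\M_5(m,N,E)$ which:
\begin{enumerate}
\item is solvable over $\A$ if and only if $|\A|\ge m$;
\item has capacity $1$ and $\lambda\le1/2$, and moreover $\lambda\le E^{-1/2+o(1)}$ as $E\to\infty$;
\item has $O(N)$ nodes and $O(E)$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose a theory $\Sigma$. If $m\ge2N+2$, put $\nu=2N$ and $j=\lceil E/N\rceil$. Then $j\le N$ and $j\le 2E/N$, so $2N/j$ is at least $2$ and at least $N^2/E$. Hence
\[
\binom{\nu}{j}^{\nu}\ge\Bigl(\frac{2N}{j}\Bigr)^{2Nj}\ge\Bigl(\frac{2N}{j}\Bigr)^{2E}\ge\Bigl(\frac{2N^2}{E}\Bigr)^{E}\ge m,
\]
and we take $\Sigma=\Sigma(m,\nu,j)$. If $4\le m<2N+2$, we take $\Sigma=\Sigma(m,m-2,1)$, which is allowed because $(m-2)^{m-2}\ge m$. If $m\le3$, we take $\Sigma=\Sigma_m$, whose weights are then bounded.

In each case $\M_1(\Sigma)$ is $m$-threshold, by Lemma~\ref{lem:M1} together with Lemma~\ref{lem:table} or the proof of Theorem~\ref{thm:fixed}. By Remark~\ref{rem:M1} it may be taken to be simple, with $O(N)$ nodes and $O(E)$ edges.

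Choose a constant $r_0\ge4$ such that the bound in Lemma~\ref{lem:M2} is at most $1/2$ for all $r\ge r_0$. Put $r=\max(r_0,\lceil\sqrt E\,\rceil)$, so that $r=O(N)$ and $r^2=O(E)$. Then $\M_5(m,N,E)=\M_1(\Sigma)\cup\M_2(r)$ has all three properties.
\end{proof}

\subsection{Optimality of the size of $\M_5(m,N,E)$}

The matching lower bounds come from counting.

\begin{theorem}\label{thm:lower}
The number of integers that occur as the minimum alphabet size of
\begin{itemize}
\item[(a)] a simple network with at most $N$ nodes and at most $E$ edges, where $1\le E\le N^2$, is at most $2^{3E\log(2N^2/E)}$;
\item[(b)] any network with at most $E$ edges, where $E\ge2$, is $2^{O(E\log E)}$;
\item[(c)] any network with at most $N$ nodes and at most $E$ edges is at most $(E+1)^{N^2+N2^N}$.
\end{itemize}
In particular, if $E\log(2N^2/E)\le\frac16\log M$, then the networks in (a) attain at most $\sqrt M$ of the integers $m\le M$.
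\end{theorem}

\begin{proof}
Delete every demand of a node for its own message, then every undemanded message, and then every isolated node. In a solvable network this does not change the solvable alphabet sizes, since an undemanded message can be fixed to a constant. Each receiver now has at least as many incoming edges as demands. There are therefore at most $E$ demands and at most $E$ messages.

In (a), the network is determined by its edges and its source--receiver demand pairs. These are two subsets of $\{1,\dots,N\}^2$, each of size at most $E$. The number of choices is at most $(\mathrm{e}N^2/E)^{2E}\le(2N^2/E)^{3E}$.

In (b), there are at most $2E$ nodes, so each edge, message, and demand is described by $O(\log E)$ bits.

In (c), it suffices to give the number of edges for each ordered pair of nodes, and the number of messages for each choice of a source and a set of receivers.
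\end{proof}

\begin{corollary}\label{cor:size}
For every $m\ge4$ there are simple $m$-threshold networks with capacity $1$ and $\lambda\le1/2$, one with $O(\sqrt{\log m})$ nodes and one with $O(\log m/\log\log m)$ edges.

For all but $O(\sqrt M)$ integers $m\le M$, every simple network with minimum alphabet size $m$ has $\Omega(\sqrt{\log M})$ nodes, and every network with minimum alphabet size $m$ has $\Omega(\log M/\log\log M)$ edges.
\end{corollary}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:simple} with $E=N^2$ and with $E=N$. For the lower bounds, apply Theorem~\ref{thm:lower}(a) with $E=N^2$, and Theorem~\ref{thm:lower}(b).
\end{proof}

By Theorem~\ref{thm:lower}(c), a bounded number of nodes forces $m^{\Omega(1)}$ edges for almost all $m$. Polynomial growth of the number of edges in Theorem~\ref{thm:fixed} is thus unavoidable.

\section{Open Questions}\label{sec:open}

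\begin{enumerate}
\item Lemmas~\ref{lem:M2} and~\ref{lem:routing} differ by a factor $2^{O(\sqrt{\log r\log\log r})}$, which we have not removed. Is there an $m$-threshold network with $O(r)$ nodes and $\lambda=O(1/r)$ for all $m$ and $r$?
\item We have not optimized constants. What is the least number of nodes in a graph that supports an $m$-threshold network for every $m$?
\item Theorem~\ref{thm:fixed} uses several different weights. Is there a single network such that, for each $m$, some pair $(k,n)$ admits a $(k,n)$ solution over $\A$ exactly when $|\A|\ge m$?
\end{enumerate}

\appendix
\section{Appendix -- Proofs of Lemmas}

\subsection{Proofs of Lemmas in Section~\ref{sec:intro}}

\begin{proof}[Proof of Lemma~\ref{lem:logic}]
Fagin's theorem states that an isomorphism-closed $\mathrm{NP}$ class of finite structures is defined by an existential second-order sentence. Take such a sentence for $\K$. Introduce constants $\top$ and $\bot$, require $\top\ne\bot$, and replace each quantified relation $P(\mathbf x)$ by an equation $f_P(\mathbf x)=\top$. After adding Skolem functions we have a sentence $\forall\mathbf x\,\psi$, with $\psi$ a Boolean combination of equations. A finite algebra expands to a model of this sentence exactly when it lies in $\K$.

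Add a symbol $\chi(x,y,u,v)$. Call $\chi$ \textit{standard} if its value is $u$ when $x=y$ and $v$ otherwise. Translate $\psi$ into a term $\tau_\psi$, using $\chi(\tau,\tau',\top,\bot)$ for an equation, $\chi(\theta,\top,\bot,\top)$ for a negation, and $\chi(\theta,\top,\theta',\bot)$ for a conjunction. If $\chi$ is standard and $\top\ne\bot$, then $\psi$ is equivalent to $\tau_\psi=\top$. Abbreviate $\chi(x,y,u,v)$ to $u*v$, and let $\Sigma_\K$ consist of
\begin{gather*}
\tau_\psi=\top,\qquad \chi(\top,\bot,u,v)=v,\qquad \chi(x,x,u,v)=u,\qquad \chi(x,y,x,y)=y,\\
u*u=u,\qquad (u*v)*(u'*v')=u*v',\\
f(u_1*v_1,\dots,u_k*v_k)=f(u_1,\dots,u_k)*f(v_1,\dots,v_k),
\end{gather*}
where $f$ ranges over all symbols, including $\chi$. Each member of $\K$ expands to a model with $\chi$ standard, and identities are preserved by direct products.

Conversely, a finite model with at least two elements is a product of directly indecomposable models with at least two elements. Consider one such factor, and fix $x$ and $y$ in it. Write $u\sim_1u'$ if $u*v=u'*v$ for some $v$, or equivalently for all $v$. Define $\sim_2$ in the same way using the second argument. The last three families of identities show that both relations are congruences, and that $u\sim_1u*v\sim_2v$. If $u$ and $u'$ are related by both, then $u=u*u=u'*u=u'*u'=u'$.

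The factor is therefore the direct product of its two quotients. One congruence must be equality, so $*$ is a projection. It is the first projection when $x=y$. It is the second when $x\ne y$, because $x*y=y$. Thus $\chi$ is standard, and the second identity gives $\top\ne\bot$. So the factor satisfies $\forall\mathbf x\,\psi$, and it is an expansion of a member of $\K$.
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:M0}}

\begin{proof}[Proof of Lemma~\ref{lem:M0}]
Given a solution of $D$, put an Abelian group structure on each $A_y$ and send $y+t_y$ on $(u_y,v_y)$. The receiver for $X\to y$ recovers the variables in $X$, computes $y$, and so obtains its demand.

Conversely, take a solution of the network, and let $e_y(\omega,t_y)$ be the symbol on $(u_y,v_y)$. Fix an element $0$ of each $A_y$, and define $y(\omega)=e_y(\omega,0)$. Let $\omega$ and $\omega'$ agree on $X$, where $X\to y$ is a dependency with $y\notin X$. Set $t_z=0$ for all non-sources $z\in X$. The receiver's inputs belonging to $X$ are then the same at $\omega$ and $\omega'$.

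If $y$ is a source, this gives $y(\omega)=y(\omega')$. Otherwise the decoder, with these inputs fixed, is a map $\phi:A_y\to A_y$ satisfying
\[
\phi(e_y(\omega,t))=t=\phi(e_y(\omega',t))\qquad(t\in A_y).
\]
It is surjective, hence injective, and taking $t=0$ gives $y(\omega)=y(\omega')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
We replace each switch by a source $d$, and add to each conditional dependency a side channel whose size depends on $d$. A parity argument forces a value of $d$ at which the channel carries nothing. At most other values it can be large enough to make the dependency trivial.

\medskip\noindent\textit{Construction.}
Keep the variables and ordinary dependencies of $D$, and let $w=W+11$. For each switch $\gamma$ add a source $d^\gamma$ of weight $5w$. For each of the four pairs $(\gamma,i)$ add the following \textit{gadget}, all of whose variables have weight $w$. Write $d=d^\gamma$, and let $Z$ be the set of all other sources of $D^*$.

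The gadget has five \textit{tracks} $d_0,\dots,d_4$, with dependencies $d\to d_l$ and $d_0,\dots,d_4\to d$. It has two \textit{levels}. Each level has its own variables $b=(b_0,\dots,b_4)$ and $c=(c_0,\dots,c_4)$, with
\begin{equation}\label{eq:control}
d_l\to b_l,\qquad d_l,b\to c_l\qquad(l=0,\dots,4).
\end{equation}
A \textit{carrier on track $l$} of a level is a new variable $Y$ with the dependencies
\begin{equation}\label{eq:carrier}
Y\to b_l,\qquad Y,b\to c_l,\qquad Y,(d_j)_{j\ne l},Z\to d_l.
\end{equation}
For $l=1,\dots,4$, each level has a carrier $F_l$ on track $l$, with
\begin{equation}\label{eq:compare}
b,c,d_l,F_l\to d_0.
\end{equation}

The first level simulates $\mathcal H=\Hodd$ and the second simulates $\mathcal H=\Heven$, as follows. Represent the messages of $\mathcal H$ by $d_1,\dots,d_4$, and each edge $e$ by a carrier $Y_e$ on track $0$. For each node of $\mathcal H$, let $I$ be the set of variables representing its inputs, and impose
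\begin{equation}\label{eq:run}
b,c,d_0,I\to Y_e,\qquad b,c,d_0,I\to d_l
\end{equation}
for each of its outgoing edges $e$ and each of its demands $d_l$. We also require each $b_l$ and $c_l$ of the first level to be determined by the variables $b,c$ of the second level.

Finally, replace each conditional dependency $X\to_{\gamma=i}y$ by a new carrier $Y$ on track $0$ of the second level of gadget $(\gamma,i)$, together with
\begin{equation}\label{eq:gate}
X,d,Y\to y.
\end{equation}
The claims about size and weights are clear from this description.

\medskip\noindent\textit{A solution of $D^*$ gives a solution of $D$.}
Fix a gadget, and identify the value sets of its variables with a set $T$ of size $q^w$. The map $d\mapsto(d_0,\dots,d_4)$ is injective, so it is a bijection onto $T^5$. A \textit{cell} of a level is a nonempty fiber of $(b,c)$ in $T^5$. By \eqref{eq:control}, each cell is a product $O_0\times\dots\times O_4$.

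We claim that a carrier $Y$ on track $l$ takes at most $|O_l|$ values when $d$ ranges over the cell and $Z$ is arbitrary. By \eqref{eq:carrier}, we can write $b_l=B(Y)$ and $c_l=C(Y,b)$ for fixed functions $B$ and $C$. Let $(b^\circ,c^\circ)$ be the value of $(b,c)$ on the cell. On the cell, $Y$ lies in
\[
\Gamma=\{t\in T: B(t)=b_l^\circ,\ C(t,b^\circ)=c_l^\circ\}.
\]
Fix $Z$, and fix $d_j\in O_j$ for $j\ne l$. The map $d_l\mapsto Y$ is injective by \eqref{eq:carrier}, so it is a permutation of $T$. If it sends $d_l$ into $\Gamma$, then $b_l=b_l^\circ$, so $b=b^\circ$, and then $c=c^\circ$. Hence $d_l\in O_l$. This proves $|\Gamma|\le|O_l|$ and the claim.

By \eqref{eq:compare}, $F_l$ takes at least $|O_0|$ values on the cell, so $|O_l|\ge|O_0|$. Now fix $Z$ and $d_0\in O_0$, and restrict each $d_l$, $l\ge1$, to a subset of $O_l$ of size $|O_0|$. Each $Y_e$ takes at most $|O_0|$ values. If $|O_0|\ge2$, then \eqref{eq:run} gives a solution of $\mathcal H$ over an alphabet of size $|O_0|$. By Lemma~\ref{lem:parity}, $|O_0|$ is odd for every cell of the first level, and is even or equal to $1$ for every cell of the second level.

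Take a line $O_0\times\{(d_1,\dots,d_4)\}$ in a first-level cell. The second-level cells refine the first-level cells. They therefore partition the line into sets $O_0'\times\{(d_1,\dots,d_4)\}$, where $O_0'$ is the track-$0$ side of a second-level cell. The line has odd size, so some $|O_0'|$ is odd and hence equals $1$. Choose a value $d^{\gamma,i}$ of $d$ in that cell. By the claim, every second-level carrier on track $0$ is constant when $d=d^{\gamma,i}$.

Define each variable of $D$ at the point $(i,i',\omega)$ to be its value in $D^*$ at $(d^{\alpha,i},d^{\beta,i'},\omega)$. Ordinary dependencies are inherited. On the part where $\gamma=i$, both $d$ and $Y$ in \eqref{eq:gate} are constant, so $X\to_{\gamma=i}y$ holds.

\medskip\noindent\textit{A solution of $D$ gives a solution of $D^*$.}
Let $|T|=q^{W+11}$, and let $Q$ be the least power of two with $Q\ge q^{W+5}$. Then $32\le Q\le|T|/32$. Choose as many disjoint subsets of size $Q+1$ in $T$ as possible. These are the \textit{blocks} of the first level. Deleting one point from each gives the blocks of the second level.

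Call a point of $T^5$ \textit{active} for a level if all five coordinates lie in blocks of that level. At most $Q+|T|/(Q+1)\le|T|/16$ elements of $T$ lie outside the second-level blocks. So at most $5/16$ of $T^5$ is inactive for the second level.

For each switch $\gamma$, we can therefore choose the bijections $d\mapsto(d_0,\dots,d_4)$ of its two gadgets so that no $d$ is inactive for both second levels. Put $\sigma_\gamma(d)=0$ if $d$ is inactive for the second level of gadget $(\gamma,0)$, and $\sigma_\gamma(d)=1$ otherwise. Then
\begin{equation}\label{eq:active}
\sigma_\gamma(d)\ne i\quad\Longrightarrow\quad d\text{ is active for the second level of gadget }(\gamma,i).
\end{equation}
Give the variables of $D$ the values they have when each switch $\gamma$ is set to $\sigma_\gamma(d^\gamma)$. The ordinary dependencies of $D$ hold.

Consider a level, with block size $P\in\{Q+1,Q\}$, and label the positions in each block by $\Z_P$. Let $b_l$ record whether $d_l$ lies in a block. Let $c_l$ name the block of $d_l$ at active points, and let $c_l=d_l$ at inactive points. Then \eqref{eq:control} holds, and the second-level $(b,c)$ determines the first-level $(b,c)$.

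Let $g\in\Z_P$ be a function of $(d_j)_{j\ne l}$ and $Z$. To \textit{load} a carrier $Y$ on track $l$ with $g$, let $Y$ be $d_l$ shifted by $g$ within its block at active points, and let $Y=d_l$ at inactive points. The first two dependencies in \eqref{eq:carrier} are immediate. The third holds because $Y$ and the other tracks determine whether the point is active, after which the shift can be undone. At an active point, $Y$ and $d_l$ determine $g$.

Load $F_l$ with the position of $d_0$. Take a solution of $\mathcal H$ over $\Z_P$, which exists by Lemma~\ref{lem:parity}. Load $Y_e$ with the symbol on $e$ when the messages are the positions of $d_1,\dots,d_4$. Then \eqref{eq:compare} and \eqref{eq:run} hold among active points. They hold among inactive points because there $c$ determines $d$. Since $b$ distinguishes the two cases, they hold everywhere.

It remains to define the carrier in \eqref{eq:gate}. As $Q\ge q^W$, we can embed $A_y$ in $\Z_Q$. Load $Y$ with the value that $y$ would have if $\gamma$ were set to $1-i$, with the other switch and the sources of $D$ unchanged. This is a function of $Z$. If $\sigma_\gamma(d)=i$, then $X$ determines $y$ by the conditional dependency. Otherwise $d$ and $Y$ determine $y$, by \eqref{eq:active}. Thus \eqref{eq:gate} holds.
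\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:M1}}

\begin{proof}[Proof of Lemma~\ref{lem:M1}]
By Lemmas~\ref{lem:M0} and~\ref{lem:switch}, it suffices to compare models of $\Sigma$ with solutions of $D(\Sigma)$.

Given a model, let $u_\tau$ equal $z_s$ when $\alpha=0$, where $s$ is the sort of $\tau$, and let it equal the value of $\tau$ when $\alpha=1$. In \eqref{eq:copy}, let $(v_1,\dots,v_k,v)$ equal $(u_{x_1},\dots,u_{x_k},u_{g_f})$ when $\beta=0$, and $(u_{\tau_1},\dots,u_{\tau_k},u_\tau)$ when $\beta=1$. Then $v=f(v_1,\dots,v_k)$ whenever $\alpha=1$, and all dependencies hold.

Conversely, take a solution, and let the elements of sort $s$ be the values of $z_s$. By \eqref{eq:reg}, a register of sort $s$ is a bijective function of $z_s$ when $\alpha=0$. Relabel its values so that it equals $z_s$ there.

Suppose that $u\to_{\beta=i}u'$ for two registers of the same sort. Then $u'=\phi(u)$ for some $\phi$ whenever $\beta=i$. Setting $\alpha=0$ shows that $\phi$ is the identity, so $u=u'$ whenever $\beta=i$. In the same way, $u\to u'$ forces $u=u'$ everywhere.

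By \eqref{eq:gen}, we may relabel each source $x$ so that $u_x=x$ when $\alpha=1$. We may also define an operation $f$ by $u_{g_f}=f(x_1,\dots,x_k)$ when $\alpha=1$. The last dependency in \eqref{eq:copy} gives a function $f'$ with $v=f'(v_1,\dots,v_k)$ when $\alpha=1$. Setting $\beta=0$ shows that $f'=f$. Setting $\beta=1$ then gives $u_\tau=f(u_{\tau_1},\dots,u_{\tau_k})$.

By induction on terms, $u_\tau$ is the value of $\tau$ whenever $\alpha=\beta=1$. The dependencies contributed by the constraints now show that these operations form a model of $\Sigma$.
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:M2}}

\begin{proof}[Proof of Lemma~\ref{lem:M2}]
Let $q=|\A|$ and $p\in\{2,3\}$. There is a $t$ with $q\le p^t\le q^2$. Embed $\A$ in $\F_p^t$. For each set $I\subseteq\{1,\dots,h^3\}$ of size $h-1$, use two bottleneck edges of $\mathcal B_p$ to send $\sum_{V\supseteq I}x_V$. By summing over $I\subseteq U$, receiver $U$ obtains
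\[
\sum_{V\in\mathcal V}\binom{|U\cap V|}{h-1}x_V.
\]
By Lucas' theorem, the coefficient is $1$ modulo $p$ when $|U\cap V|\equiv-1\pmod h$, and is $0$ modulo $p$ otherwise. The receiver subtracts the messages it already has and is left with $x_U$. So $\M_2(r)$ is solvable over $\A$.

Now take a linear $(k,n)$ solution over a module $G$, and let $\ell$ be a prime dividing $|G|$. All maps in the code are additive, so they induce a solution over $G/\ell G$. This is a vector space over $\F_\ell$ of some dimension $t\ge1$, and the induced maps are $\F_\ell$-linear. Choose $p\in\{2,3\}$ with $p\ne\ell$, and consider $\mathcal B_p$.

The bottleneck edges together carry a vector $\sum_VB_Vx_V$ of dimension $2\rho_pnt$. Let $C_U$ be the matrix that receiver $U$ applies to this vector. Then $C_UB_U$ is the identity, and $C_UB_V=0$ whenever $|U\cap V|\not\equiv-1\pmod h$. The block matrix $(C_UB_V)$ has rank at most $2\rho_pnt$.

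Define a rational matrix by
\[
P_{UV}=\binom{(|U\cap V|+1)/h-1}{h-1}.
\]
Then $P_{UU}=1$, and $P_{UV}=0$ whenever $V\ne U$ and $|U\cap V|\equiv-1\pmod h$. The entry $P_{UV}$ is a polynomial of degree $h-1$ in $|U\cap V|$. So $P$ is a linear combination of the matrices
\[
\binom{|U\cap V|}{i}=\sum_{|I|=i}\mathbf 1[I\subseteq U]\,\mathbf 1[I\subseteq V]\qquad(0\le i<h),
\]
and its rank is at most $\rho_p$.

Binomial coefficients map $\ell$-adic integers to $\ell$-adic integers, and $\ell\nmid h$. We may therefore reduce $P$ modulo $\ell$, which does not increase its rank. Over $\F_\ell$, the block matrix $(P_{UV}C_UB_V)$ is the identity of order $rkt$. It is also a submatrix of the Kronecker product of $P$ and $(C_UB_V)$. Hence $rkt\le2\rho_p^2nt$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Fix a receiver. By solvability, any cut separating it from the sources of $j$ of its demands contains at least $j$ edges. The max-flow min-cut theorem gives edge-disjoint paths that deliver all of its demands. Assigning each receiver its own coordinate on every edge gives a $(1,r)$ routing solution, which is linear.
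\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:M5}}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $q\ge m$, so that $q\ge\nu+2$. Take the member of $\K'$ with $s=q$, $c_1=\nu$, $c_2=j$, and the table of index $m$. It satisfies \eqref{eq:table}, and it expands to a model by Lemma~\ref{lem:logic}.

Conversely, a model of size $q\ge2$ is an expansion of a product of members of $\K'$. Each factor satisfies \eqref{eq:table}. For the term dependencies, this is seen by varying $x$ in that factor only.

Consider a factor of size $s$. We have $c_1=\min(\nu,s-1)$ and $c_1\le s-2$, so $c_1=\nu$, and then $c_2=j$. Let $i<\nu$ and $x\notin J_i$. The terms $\delta(\bar t,\cdot)$ with $t\in J_i$ vanish at both $x$ and $\nu$. Hence $R(i,x)=R(i,\nu)=0$.

The ones in row $i$ thus lie in $J_i$. There are $j=|J_i|$ of them, so they fill $J_i$. Therefore $R$ is the table of index $m$, and the definition of $\K'$ gives $m\le s\le q$.
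\end{proof}

\end{document}
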